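# A short proof of the risk bounds for least squares graphon estimation in bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donier-Meroz, Dalalyan, Kramarz, Choné and D'Haultfœuille obtained finite sample risk bounds for the least squares estimator of a piecewise constant or Hölder-continuous bipartite graphon, under a Bernstein condition on the noise. These bounds rest on an exact oracle inequality for constant-by-block matrices. We give a short, self-contained proof of both the oracle inequality and the graphon bounds, with the same or smaller constants. To each block we attach the level at which Bernstein's inequality becomes an equality. These levels are independent, have exponential tails, and add up by the Cauchy–Schwarz inequality. One elementary lemma then controls all the noise terms, and no covering, chaining or truncation is needed.

## 1. Introduction

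This paper is concerned with recovering the mean of a random matrix whose rows and columns carry hidden labels. We observe a real $n\times m$ matrix $\mathbf H$, with $n,m\ge2$, generated as follows.

**Assumption 1.** There are a function $W^*:[0,1]^2\to[0,\rho]$, the graphon, and unobserved vectors $\boldsymbol U=(U_i)_{i\le n}$ and $\boldsymbol V=(V_j)_{j\le m}$ with two properties.

- **A 1.1** The $n+m$ variables $U_i,V_j$ are independent and uniform on $[0,1]$.
- **A 1.2** Given $(\boldsymbol U,\boldsymbol V)$, the entries $H_{ij}$ are independent, with means $\Theta^*_{ij}=W^*(U_i,V_j)$.

We write $\boldsymbol\xi=\mathbf H-\boldsymbol\Theta^*$ for the noise. For $\sigma>0$ and $b\ge0$, a centered variable $\zeta$ satisfies the $(\sigma^2,b)$-*Bernstein condition* if
$$
\mathbb E[e^{\lambda\zeta}]\le\exp\Big\{\frac{\lambda^2\sigma^2}{2(1-b|\lambda|)}\Big\}\qquad\text{whenever } b|\lambda|<1 .
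$$
Letting $\lambda\to0$ shows that $\mathbb E[\zeta^2]\le\sigma^2$. The condition covers Bernoulli, binomial, Poisson and sub-Gaussian edge labels.

The main theorem of Donier-Meroz et al. (2023), their Theorem 3, bounds the risk of the least squares estimator of $W^*$ in this model. Most of its difficulty lies in an oracle inequality for $\boldsymbol\Theta^*$, their Theorem 1. Our purpose is to prove both results by a simpler argument.

### 1.1. Measuring the estimation error

Since the labels are hidden, graphons are compared through
$$
\delta(W,W')=\inf_{\tau_1,\tau_2}\Big(\iint_{[0,1]^2}\big|W(\tau_1(u),\tau_2(v))-W'(u,v)\big|^2\,du\,dv\Big)^{1/2},
$$
where $\tau_1,\tau_2$ range over the bimeasurable bijections of $[0,1]$ that preserve the Lebesgue measure.

### 1.2. Our contributions

- We derive the oracle inequality from one deterministic inequality, (9) below, and one lemma. The original proof uses a net of each block subspace, modified so that its points have small sup-norm, a union bound stratified over all block sizes, and the integration of a product of deviation bounds. All three steps disappear.
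- We shorten the passage from matrices to graphons. In the Hölder case, a single quantity controls both the oracle error and the error due to the hidden labels. In the piecewise constant case, the estimator needs no separate analysis on the event that some class is too small.
- We keep the full strength of the results. No assumption is added, and the leading constant of the oracle inequality remains one.

The aggregation results and minimax lower bounds of Donier-Meroz et al. (2023) are separate statements, and we do not revisit them.

### 1.3. Prior work

Rate optimality of least squares over constant-by-block matrices was established by Gao et al. (2015) for dense graphs and by Klopp et al. (2017) for sparse graphs. Gao et al. (2016) treated rectangular matrices with sub-Gaussian noise. These papers handle the block values by covering arguments, as do Donier-Meroz et al. (2023). From this line of work we keep the splitting of the error into a bias and a projected noise, and the use of the largest block average of the noise. The reduction from graphons to matrices and the matching of classes in Section 5 are due to Klopp et al. (2017). The tuning parameters are, up to rounding, those of Donier-Meroz et al. (2023).

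Projections of noise satisfying a Bernstein condition also appear in model selection. Baraud (2010) controls them by chaining. Sauvé (2009), whose approach is closer to ours, works cell by cell on an event where all cell averages are small. Their results on histograms are designed for partitions built from one fixed partition with large cells, a structure that biclustering does not have.

The levels used below are values of the Cramér transform associated with Bernstein's bound. The exponential tail of such variables is known. It is noted for the binomial law by Agrawal (2020) and is the main tool of Casado et al. (2024). Adding them over independent samples is the idea behind Fisher's rule for combining $p$-values. Our observation is that this device can replace the whole empirical process part of the analysis.

### 1.4. Notation

We write $[n]=\{1,\dots,n\}$ and $x\vee y=\max(x,y)$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{\sf F}$ are the Frobenius inner product and norm, and $\|\cdot\|_\infty$ is the largest absolute entry. For a real random variable $X$, we set $\|X\|_2=\mathbb E[X^2]^{1/2}$. A *rectangle* is a product $B=I\times J$ of nonempty sets $I\subset[n]$ and $J\subset[m]$. Its indicator matrix is $\mathbf 1_B$, and $\bar\xi_B$ is the average of $\boldsymbol\xi$ over $B$.

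## 2. Estimators of the mean matrix and of the graphon

### 2.1. Least squares estimator of $\boldsymbol\Theta^*$

Fix positive integers $K,L,n_0,m_0$ with $Kn_0\le n$ and $Lm_0\le m$. Split $[n]$ into $K$ sets of size at least $n_0$, and $[m]$ into $L$ sets of size at least $m_0$. The $KL$ products of these sets are the *blocks* of a *grid* $G$. The set $\mathcal G$ of all grids has at most $K^nL^m$ elements.

Let $\mathcal T$ be the set of matrices that are constant on the blocks of some grid. The estimator and the oracle error are
$$
\widehat{\boldsymbol\Theta}\in\arg\min_{\boldsymbol\Theta\in\mathcal T}\|\mathbf H-\boldsymbol\Theta\|_{\sf F},
\qquad
a=\min_{\boldsymbol\Theta\in\mathcal T}\frac{\|\boldsymbol\Theta-\boldsymbol\Theta^*\|_{\sf F}}{\sqrt{nm}} .
$$
Let $\Pi_G$ be the orthogonal projection that averages a matrix over each block of $G$. Then $\widehat{\boldsymbol\Theta}=\Pi_{\widehat G}\mathbf H$ for some data-dependent grid $\widehat G$.

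### 2.2. From the matrix to the graphon

For an $n\times m$ matrix $\boldsymbol\Theta$, let $W_{\boldsymbol\Theta}$ be the function equal to $\Theta_{ij}$ on $[\frac{i-1}n,\frac in)\times[\frac{j-1}m,\frac jm)$. The graphon estimator is $\widehat W=W_{\widehat{\boldsymbol\Theta}}$. By the triangle inequality in $\mathbb L_2$,
$$
\delta(\widehat W,W^*)\le\frac{\|\widehat{\boldsymbol\Theta}-\boldsymbol\Theta^*\|_{\sf F}}{\sqrt{nm}}+\delta(W_{\boldsymbol\Theta^*},W^*). \tag{1}
$$

We consider two classes of graphons. We call $W^*$ $(K,L)$-*piecewise constant* if it is constant on each set $P_k\times Q_\ell$, where $(P_k)_{k\le K}$ and $(Q_\ell)_{\ell\le L}$ are partitions of $[0,1)$ into intervals and $K,L\ge2$. For such graphons we assume
$$
\Delta^{(K)}:=\min_k|P_k|\ge\frac{8\log(nK)}n,\qquad \Delta^{(L)}:=\min_\ell|Q_\ell|\ge\frac{8\log(mL)}m. \tag{2}
$$
For $\alpha\in(0,1]$ and $\mathcal L>0$, we write $W^*\in\mathbb H_{\alpha,\mathcal L}$ if $|W^*(z)-W^*(z')|\le\mathcal L|z-z'|^\alpha$ for all $z,z'\in[0,1]^2$, where $|z-z'|$ is the Euclidean distance.

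The next result, proved in Section 5, bounds the part of the risk that does not involve the noise:
$$
\mathcal E=\|a\|_2+\|\delta(W_{\boldsymbol\Theta^*},W^*)\|_2 .
$$

**Proposition 1.** *Let Assumption 1 hold.*

1. *Let $W^*$ be $(K,L)$-piecewise constant and satisfy (2). If $n_0=\lceil n\Delta^{(K)}/2\rceil$ and $m_0=\lceil m\Delta^{(L)}/2\rceil$, then*
$$\mathcal E\le\rho\big(\sqrt{K/n}+\sqrt{L/m}\big)^{1/2}.$$
2. *Let $W^*\in\mathbb H_{\alpha,\mathcal L}$ and $1\le K=L\le m\le n$. If $n_0=\lfloor n/K\rfloor$ and $m_0=\lfloor m/K\rfloor$, then*
$$\mathcal E\le\sqrt2\,\mathcal LK^{-\alpha}+3\mathcal Lm^{-\alpha/2}.$$

## 3. Finite sample risk bounds

The bounds are expressed through
$$
r=\Big(\frac{3KL}{nm}+\frac{\log K}m+\frac{\log L}n\Big)^{1/2},\qquad
\psi=\frac{3\log(en/n_0)}{m_0}+\frac{3\log(em/m_0)}{n_0},\qquad
S=25\sigma^2+4b\rho .
$$

### 3.1. Risk bound for the least squares estimator $\widehat{\boldsymbol\Theta}$

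In this subsection, $\boldsymbol\Theta^*=\mathbb E[\mathbf H]$ is deterministic.

**Theorem 1.** *Let $K,L,n_0,m_0\ge2$. Suppose that the entries of $\boldsymbol\Theta^*$ lie in $[0,\rho]$, and that the $\xi_{ij}$ are independent and satisfy the $(\sigma^2,b)$-Bernstein condition. Then*
$$
\frac{\mathbb E\big[\|\widehat{\boldsymbol\Theta}-\boldsymbol\Theta^*\|_{\sf F}^2\big]^{1/2}}{\sqrt{nm}}
\le\min_{\boldsymbol\Theta\in\mathcal T}\frac{\|\boldsymbol\Theta-\boldsymbol\Theta^*\|_{\sf F}}{\sqrt{nm}}+\big(20\sigma^2+4b\rho+5b^2\psi\big)^{1/2}\,r .
$$
*In particular, if $b^2\psi\le\sigma^2$, the last term is at most $(25\sigma^2+4b\rho)^{1/2}\,r$.*

The last sentence is Theorem 1 of Donier-Meroz et al. (2023), stated there for $n_0,m_0\ge3$. When $b=0$, the proof does not use the bound on the entries of $\boldsymbol\Theta^*$.

**Remark 1.** In the last display of the original proof, the term $4\mathbb E[\Xi_2]$ is bounded as if it were $\mathbb E[\Xi_2]$. With the factor restored, that argument gives $76\sigma^2$ in place of $25\sigma^2$. Theorem 1 confirms the announced constant.

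### 3.2. Risk bounds for the graphon estimator $\widehat W$

**Theorem 2.** *Let Assumption 1 hold, and let the $\xi_{ij}$ satisfy the $(\sigma^2,b)$-Bernstein condition given $(\boldsymbol U,\boldsymbol V)$.*

1. *Let $W^*$ be $(K,L)$-piecewise constant. Assume (2) and*
$$
b^2\Big(\frac{6\log(2e/\Delta^{(K)})}{m\Delta^{(L)}}+\frac{6\log(2e/\Delta^{(L)})}{n\Delta^{(K)}}\Big)\le\sigma^2. \tag{3}
$$
*Then, for $n_0=\lceil n\Delta^{(K)}/2\rceil$ and $m_0=\lceil m\Delta^{(L)}/2\rceil$,*
$$
\mathbb E[\delta(\widehat W,W^*)^2]^{1/2}\le\sqrt S\,r+\rho\Big(\sqrt{\frac Kn}+\sqrt{\frac Lm}\Big)^{1/2}.
$$

2. *Let $W^*\in\mathbb H_{\alpha,\mathcal L}$ and $\beta=\alpha/(2\alpha+2)$. Assume $n\ge m$ and*
$$
\frac{m^{2\alpha+1}}{n\log^4(2n)}\ge\mathcal L^2\,\frac{(4b/\sigma)^{4(\alpha+1)}\vee3}{S}. \tag{4}
$$
*Then $K,L,n_0,m_0$ can be chosen so that*
$$
\mathbb E[\delta(\widehat W,W^*)^2]^{1/2}\le6\mathcal L^{1-2\beta}\Big(\frac S{3nm}\Big)^{\beta}+\Big(\frac{2S\log m}m\Big)^{1/2}+\frac{3\mathcal L}{m^{\alpha/2}}. \tag{5}
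$$

This is Theorem 3 of Donier-Meroz et al. (2023), with $25\sigma^2$ instead of $27\sigma^2$ in the first claim and $3\mathcal L$ instead of $4\mathcal L$ in the second. For very small $\mathcal L$, our choice in the second claim is a single block. Remark 2 shows that $K=L=2$ also works in that case.

## 4. Proofs of the theorems

### 4.1. Proof of Theorem 1 (risk bound for $\widehat{\boldsymbol\Theta}$)

Define the *level* $t(\mathbf A)$ of a matrix $\mathbf A$ as the smallest $t\ge0$ such that
$$
|\langle\boldsymbol\xi,\mathbf A\rangle|\le\sigma\sqrt{2t}\,\|\mathbf A\|_{\sf F}+bt\,\|\mathbf A\|_\infty. \tag{6}
$$
Both sides are homogeneous in $\mathbf A$. Hence (6) holds with $t=t(\mathbf A)$ for every multiple of $\mathbf A$, even one that depends on the data. This is why the block values need not be discretized.

**Lemma 1.** *Let $\mathcal A_1,\dots,\mathcal A_N$ be finite families of deterministic matrices. Suppose that within each family the supports are pairwise disjoint. Then*
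$$
\Big\|\max_{s\le N}\sum_{\mathbf A\in\mathcal A_s}t(\mathbf A)\Big\|_2\le\frac{10}9\log\Big(2+\sum_{s\le N}19^{|\mathcal A_s|}\Big).
$$

*Proof.* Let $\mathbf A\ne0$, $v=\sigma\|\mathbf A\|_{\sf F}$ and $c=b\|\mathbf A\|_\infty$. By independence, $\langle\boldsymbol\xi,\mathbf A\rangle$ satisfies the $(v^2,c)$-Bernstein condition. Markov's inequality with $\lambda=\sqrt{2t}/(v+c\sqrt{2t})$ gives Bernstein's inequality,
$$
\mathbb P(t(\mathbf A)>t)\le2\exp\Big\{\frac{\lambda^2v^2}{2(1-c\lambda)}-\lambda(v\sqrt{2t}+ct)\Big\}=2e^{-t}.
$$
Therefore $\mathbb E[e^{0.9\,t(\mathbf A)}]\le1+\int_0^\infty1.8\,e^{-0.1t}dt=19$, which also holds for $\mathbf A=0$.

Levels of matrices with disjoint supports are independent. The maximum $X$ in the statement thus satisfies $\mathbb E[e^{0.9X}]\le\sum_s19^{|\mathcal A_s|}$. Finally, $(0.9X)^2\le\log^2(2+e^{0.9X})$, and $y\mapsto\log^2(2+y)$ is concave on $[1,\infty)$. Jensen's inequality concludes the proof. $\square$

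**Three maxima.** Let $\mathbf A_G=\Pi_G\boldsymbol\Theta^*-\boldsymbol\Theta^*$, so that $\|\mathbf A_G\|_\infty\le\rho$. Let $\mathcal R$ be the set of rectangles of size exactly $n_0\times m_0$, and put
$$
T=\max_{G\in\mathcal G}\Big\{t(\mathbf A_G)\vee\sum_{B\in G}t(\mathbf 1_B)\Big\},\qquad
T'=\max_{B\in\mathcal R}t(\mathbf 1_B),\qquad
M=\max_{B\in\mathcal R}|\bar\xi_B| .
$$
Since $21+19^{KL}\le20^{KL}\le e^{3KL}$, Lemma 1 gives
$$
\|T\|_2\le d:=\tfrac{10}9(3KL+n\log K+m\log L)=\tfrac{10}9\,nm\,r^2. \tag{7}
$$
Next, $|\mathcal R|=\binom n{n_0}\binom m{m_0}\le e^\Gamma$, where
$$
\Gamma=n_0\log(en/n_0)+m_0\log(em/m_0)=n_0m_0\psi/3 .
$$
As $\Gamma\ge4\log(2e)>2\log21$, Lemma 1 gives $\|T'\|_2\le\frac{10}9(\Gamma+\log21)\le\frac59n_0m_0\psi$. With $u=T'/(n_0m_0)$, inequality (6) yields $bM\le\sigma b\sqrt{2u}+b^2u\le\sigma^2/2+2b^2u$. Hence
$$
\|bM\|_2\le\mu:=\tfrac12\sigma^2+\tfrac{10}9b^2\psi. \tag{8}
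$$

**A deterministic inequality.** The error is a sum of orthogonal terms,
$$
\mathbf D:=\widehat{\boldsymbol\Theta}-\boldsymbol\Theta^*=\mathbf A_{\widehat G}+\sum_{B\in\widehat G}\bar\xi_B\mathbf 1_B .
$$
The mean of $\boldsymbol\xi$ over a block is the average of its means over all $n_0\times m_0$ subrectangles of that block. Thus $|\bar\xi_B|\le M$ for every $B\in\widehat G$.

Apply (6) to each term of $\mathbf D$ and add the resulting inequalities. The levels sum to at most $2T$, and the squared Frobenius norms sum to $\|\mathbf D\|_{\sf F}^2$. By the Cauchy–Schwarz inequality,
$$
\langle\boldsymbol\xi,\mathbf D\rangle\le2\sigma\sqrt T\,\|\mathbf D\|_{\sf F}+b(\rho+M)\,T. \tag{9}
$$

**Conclusion.** Let $\boldsymbol\Theta\in\mathcal T$ attain the oracle error $a$. Expanding $\|\mathbf H-\widehat{\boldsymbol\Theta}\|_{\sf F}^2\le\|\mathbf H-\boldsymbol\Theta\|_{\sf F}^2$ gives
$$
\|\mathbf D\|_{\sf F}^2\le nm\,a^2+2\langle\boldsymbol\xi,\mathbf D\rangle-2\langle\boldsymbol\xi,\boldsymbol\Theta-\boldsymbol\Theta^*\rangle ,
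$$
and the last term has mean zero. The risk $R=\mathbb E[\|\mathbf D\|_{\sf F}^2]^{1/2}$ is finite, because $\|\mathbf D\|_{\sf F}\le\|\boldsymbol\Theta^*\|_{\sf F}+\|\boldsymbol\xi\|_{\sf F}$. Taking expectations and using (7)–(9) with the Cauchy–Schwarz inequality, we get
$$
R^2\le nm\,a^2+4\sigma\sqrt d\,R+2(b\rho+\mu)d .
$$
Solving this quadratic inequality yields
$$
R\le\sqrt{nm}\,a+\sqrt d\,\Big(2\sigma+\sqrt{4\sigma^2+2b\rho+2\mu}\Big).
$$
Since $(x+y)^2\le\frac94x^2+\frac95y^2$, the square of the last term is at most
$$
nm\,r^2\,(18\sigma^2+4b\rho+4\mu)\le nm\,r^2\,(20\sigma^2+4b\rho+5b^2\psi).
$$
This proves Theorem 1. $\square$

### 4.2. Proof of Theorem 2 (risk bound for $\widehat W$)

Suppose that $K,L,n_0,m_0\ge2$ and $b^2\psi\le\sigma^2$. Apply Theorem 1 conditionally on $(\boldsymbol U,\boldsymbol V)$. By (1) and Minkowski's inequality,
$$
\|\delta(\widehat W,W^*)\|_2\le\sqrt S\,r+\mathcal E. \tag{10}
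$$
It remains to check these conditions and to use Proposition 1.

**First claim: piecewise constant graphon.** By (2), $n\Delta^{(K)}\ge8\log4>11$. Hence $2\le n_0\le n\Delta^{(K)}\le n/K$, and likewise $2\le m_0\le m/L$. Since $\psi$ decreases in $n_0$ and in $m_0$, condition (3) implies $b^2\psi\le\sigma^2$. The claim follows from (10) and Proposition 1.

**Second claim: Hölder-continuous graphon.** Set
$$
x=\Big(\frac{3nm\mathcal L^2}S\Big)^{1/(2\alpha+2)},\qquad K=L=\lfloor x\rfloor\vee1,\qquad n_0=\lfloor n/K\rfloor,\qquad m_0=\lfloor m/K\rfloor .
$$
The first term of (5) equals $6\mathcal Lx^{-\alpha}$. As $\log(2n)\ge1$ and $2\le2\alpha+2\le4$, condition (4) gives
$$
\frac{x\log(2n)}m\le1\qquad\text{and}\qquad b^2\,\frac{x\log(2n)}m\le\frac{\sqrt3}{16}\,\sigma^2. \tag{11}
$$
In particular, $K\le m$. Since $K\ge x/2$, Proposition 1 yields
$$
\mathcal E\le3\mathcal Lx^{-\alpha}+3\mathcal Lm^{-\alpha/2}. \tag{12}
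$$

Suppose that $x\ge2$. Then (11) gives $m\ge2\log(2m)$, which forces $m\ge4$. Hence $m/K\ge\log(2n)>2$, so that $n_0\ge m_0\ge2$ and $m_0\ge2m/(3K)$. By (11) again,
$$
b^2\psi\le\frac{6b^2\log(2n)}{m_0}\le\frac{9b^2x\log(2n)}m\le\frac{9\sqrt3}{16}\,\sigma^2<\sigma^2 .
$$
Thus (10) applies. Moreover,
$$
\sqrt S\,r\le x\Big(\frac{3S}{nm}\Big)^{1/2}+\Big(\frac{2S\log m}m\Big)^{1/2}=3\mathcal Lx^{-\alpha}+\Big(\frac{2S\log m}m\Big)^{1/2}.
$$
Together with (12), this gives (5).

If $x<2$, then $\widehat{\boldsymbol\Theta}$ is the overall mean of $\mathbf H$, and its conditional squared risk is at most $nm\,a^2+\sigma^2$. So (10) holds with $\sqrt S\,r$ replaced by $\sigma/\sqrt{nm}$, which is at most $(2S\log m/m)^{1/2}$. Again (5) follows from (12). $\square$

**Remark 2.** When $x<2$, the choice $K=L=2$, $n_0=\lfloor n/2\rfloor$, $m_0=\lfloor m/2\rfloor$ also gives (5). Indeed, $\Pi_{\widehat G}$ fixes constant matrices, so $\|\mathbf A_{\widehat G}\|_{\sf F}$ is no larger than for a single block. It therefore suffices to show that
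$$\mathbb E\|\Pi_{\widehat G}\boldsymbol\xi\|_{\sf F}^2\le50\sigma^2n\log m.$$
For $m\le100$, this follows from $\mathbb E\|\boldsymbol\xi\|_{\sf F}^2\le\sigma^2nm$.

For $m>100$, we use $\|\Pi_{\widehat G}\boldsymbol\xi\|_{\sf F}^2\le nmM^2$. By Jensen's inequality, $\mathbb E[M^2]$ can only increase when $\boldsymbol\xi$ is replaced by its difference $\boldsymbol\zeta$ with an independent copy. Given the $|\zeta_{ij}|$, the signs are independent and symmetric. By Hoeffding's inequality and $2|\mathcal R|\le4^n$, the event $(n_0m_0M)^2>2t\|\boldsymbol\zeta\|_{\sf F}^2$ then has conditional probability at most $4^ne^{-t}$. Hence
$$\mathbb E[(n_0m_0M)^2]\le2(n\log4+1)\,\mathbb E\|\boldsymbol\zeta\|_{\sf F}^2\le8\sigma^2n^2m.$$
Since $n_0m_0\ge nm/5$, we obtain $nm\,\mathbb E[M^2]\le200\sigma^2n\le50\sigma^2n\log m$.

## 5. Proof of Proposition 1 (approximation errors)

**First claim: piecewise constant graphon.** Put $s=\sqrt{K/n}+\sqrt{L/m}$ and $p_k=|P_k|$. The count $N_k=\#\{i:U_i\in P_k\}$ is binomial with parameters $(n,p_k)$.

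The rows with $U_i\in P_k$ occupy a set of measure $N_k/n$ in the first coordinate of $W_{\boldsymbol\Theta^*}$. A rearrangement of finitely many intervals matches a part of $P_k$ of length $\min(p_k,N_k/n)$ with these rows, simultaneously for all $k$. The unmatched set has expected measure
$$
\frac12\sum_k\mathbb E\Big|p_k-\frac{N_k}n\Big|\le\frac12\sum_k\sqrt{\frac{p_k}n}\le\frac12\sqrt{\frac Kn}.
$$
Do the same for the columns. The two graphons agree where both coordinates are matched, and differ by at most $\rho$ elsewhere. Therefore $\mathbb E[\delta(W_{\boldsymbol\Theta^*},W^*)^2]\le\rho^2s/2$.

We turn to the oracle error. Markov's inequality and (2) give
$$
\mathbb P(N_k<n_0)\le\mathbb P(N_k\le np_k/2)\le2^{np_k/2}\,\mathbb E[2^{-N_k}]\le(2/e)^{np_k/2}\le e^{-np_k/8}\le\frac1{nK},
$$
and similarly for the columns. So $\boldsymbol\Theta^*\in\mathcal T$, that is $a=0$, outside an event of probability at most $1/n+1/m$. This is at most $s/3$, because (2) implies $nK\ge9$ and $mL\ge9$. Comparison with the constant matrix $\rho/2$ shows that $a\le\rho/2$ always. Hence
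$$
\mathcal E\le\Big(\frac1{2\sqrt3}+\frac1{\sqrt2}\Big)\rho\sqrt s\le\rho\sqrt s .
$$

**Second claim: Hölder-continuous graphon.** Permuting rows or columns changes neither $a$ nor $\delta(W_{\boldsymbol\Theta^*},W^*)$. We may thus take $\Theta^*_{ij}=W^*(U_{(i)},V_{(j)})$, where $U_{(i)}$ and $V_{(j)}$ are the order statistics. Let $\eta=\|W_{\boldsymbol\Theta^*}-W^*\|_{\mathbb L_2}$, so that $\delta(W_{\boldsymbol\Theta^*},W^*)\le\eta$.

The variable $U_{(i)}$ has the beta distribution with parameters $(i,n+1-i)$. Its mean $i/(n+1)$ lies in $[\frac{i-1}n,\frac in]$, and its variance is at most $1/(4n)$. For every $u$ in this interval,
$$\mathbb E[(U_{(i)}-u)^2]\le\frac1{4n}+\frac1{n^2}\le\frac1n.$$
The same holds for the columns. The Hölder condition and Jensen's inequality then give
$$
\mathbb E[\eta^2]\le\mathcal L^2\Big(\frac1n+\frac1m\Big)^\alpha\le2\mathcal L^2m^{-\alpha}.
$$

Now cut the two axes at the points $\lfloor kn/K\rfloor/n$ and $\lfloor km/K\rfloor/m$, for $0\le k\le K$. Each resulting cell covers at least $n_0$ rows and $m_0$ columns, and its sides have length at most $2/K$. Replace $W^*$ on each cell by its value at the center. This produces a function $W_{\boldsymbol\Theta}$ with $\boldsymbol\Theta\in\mathcal T$ and $\|W_{\boldsymbol\Theta}-W^*\|_{\mathbb L_2}\le\mathcal L(\sqrt2/K)^\alpha$. By the triangle inequality, $a\le\eta+\sqrt2\,\mathcal LK^{-\alpha}$. Consequently,
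$$
\mathcal E\le\sqrt2\,\mathcal LK^{-\alpha}+2\|\eta\|_2\le\sqrt2\,\mathcal LK^{-\alpha}+3\mathcal Lm^{-\alpha/2}. \qquad\square
$$

## References

Agrawal, R. (2020). Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* **66**. arXiv:1904.02291.

Baraud, Y. (2010). A Bernstein-type inequality for suprema of random processes with applications to model selection in non-Gaussian regression. *Bernoulli* **16**, 1064–1085.

Casado, I., Ortega, L. A., Pérez, A. and Masegosa, A. R. (2024). PAC-Bayes-Chernoff bounds for unbounded losses. *Advances in Neural Information Processing Systems* **37**. arXiv:2401.01148.

Donier-Meroz, E., Dalalyan, A. S., Kramarz, F., Choné, P. and D'Haultfœuille, X. (2023). Graphon estimation in bipartite graphs with observable edge labels and unobservable node labels. arXiv:2304.03590.

Gao, C., Lu, Y., Ma, Z. and Zhou, H. H. (2016). Optimal estimation and completion of matrices with biclustering structures. *J. Mach. Learn. Res.* **17**. arXiv:1512.00150.

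Gao, C., Lu, Y. and Zhou, H. H. (2015). Rate-optimal graphon estimation. *Ann. Statist.* **43**, 2624–2652.

Klopp, O., Tsybakov, A. B. and Verzelen, N. (2017). Oracle inequalities for network models and sparse graphon estimation. *Ann. Statist.* **45**, 316–354.

Sauvé, M. (2009). Histogram selection in non Gaussian regression. *ESAIM Probab. Stat.* **13**, 70–86.
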